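\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{textcomp,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\No}{\textup{\textnumero}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
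\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Prbm}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Smooth families of Fano threefolds over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Javanpeykar and Debarre by constructing non-isotrivial smooth families of Fano threefolds over $\bP^1$. We prove that they exist in exactly five of the 105 deformation families, namely \No1.10, 2.20, 2.23, 3.5 and 3.8. Moreover, such a family never has a K-stable fiber. In particular, every smooth family of K-stable Fano threefolds over $\bP^1$ is trivial, which answers a question of Church and Zhao in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-stability provides Fano varieties with projective moduli spaces, and one would like to know how much these have in common with moduli spaces of varieties of general type. A basic feature of the latter is hyperbolicity. In its simplest form, it says that a smooth family of canonically polarized manifolds over $\bP^1$ is trivial \cite{Mig95,Kov96}.

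Call a family \emph{isotrivial} if its fibers over a dense open subset of the base are isomorphic to each other, and \emph{trivial} if it is a product. Smooth families of del Pezzo surfaces over $\bP^1$ are isotrivial, whereas there are non-isotrivial smooth families of Fano fourfolds and sixfolds over $\bP^1$ \cite{DK20b,Kuz18}. In the appendix to \cite{Zha24}, Church and Zhao record the first of the following questions and pose the second.

\begin{question}[Javanpeykar--Debarre]\label{q1}
Is there a non-isotrivial smooth family of Fano threefolds with base $\bP^1$?
\end{question}

\begin{question}[Church--Zhao]\label{q2}
Can a smooth family of K-stable Fano varieties with base $\bP^1$ be non-isotrivial?
\end{question}

They prove that both answers are negative for the deformation family \No2.19, which consists of Thaddeus' moduli spaces of pairs on curves of genus two. Our first main result settles Question~\ref{q1} for each of the 105 deformation families. We number the families as in \cite{ACC23,CPS19}.

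\begin{theorem}\label{main1}
A deformation family of smooth Fano threefolds contains a non-isotrivial smooth family over $\bP^1$ if and only if it is one of
\[
\No1.10,\qquad \No2.20,\qquad \No2.23,\qquad \No3.5,\qquad \No3.8 .
\]
\end{theorem}

In four of these five deformation families, a general member is K-stable \cite{ACC23}. Our second result shows that the rational curves of Theorem~\ref{main1} nevertheless avoid the K-stable locus.

\begin{theorem}\label{main2}
Let $f\colon\sX\to\bP^1$ be a smooth family of Fano threefolds.
\begin{enumerate}
\item If one fiber of $f$ is K-stable, then $f$ is isotrivial.
\item If all fibers of $f$ are K-stable, then $f$ is trivial.
\end{enumerate}
On the other hand, there is a non-isotrivial smooth family over $\bP^1$ all of whose fibers are K-semistable Fano threefolds of Picard rank one.
\end{theorem}

Thus the stack of smooth K-stable Fano threefolds receives no non-constant morphism from $\bP^1$, although its coarse moduli space does \cite[Appendix]{Zha24}.

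The examples have two sources. In \No1.10, 2.20, 3.5 and 3.8, we take the deformations which are attracted by a threefold with a $\bG_m$-action, and divide by $\bG_m$. In \No2.23 all automorphism groups are finite, and we instead move a fixed elliptic curve inside a quadric threefold. For the remaining families we proceed as follows.
\begin{enumerate}
\item The periods of the threefold, and the irrational curves and branch surfaces attached to it, are constant over $\bP^1$.
\item The remaining parameters usually lie in an affine variety with a reductive group action, and their invariants are constant.
\item In a few cases the remaining parameter space is complete, and we show that it contains no rational curves. The most delicate case is that of Gushel--Mukai threefolds.
\end{enumerate}

\subsection*{Prior and related works}

The division of the problem into periods and fibers of the period map is the one used by Church and Zhao for \No2.19. Javanpeykar and Loughran \cite{JL18} used period maps for the arithmetic analogue of the problem, and Chang and Ran \cite{CR85} studied complete families of smooth space curves. The deformations attracted by the Mukai--Umemura threefold are the ones Tian \cite{Tia97} used to obstruct K\"ahler--Einstein metrics, and they were described further by Donaldson \cite{Don08}. What we add in that case is that they fit into complete non-isotrivial families. Lemma~\ref{tangent} extends to all double EPW surfaces the tangent bundle theorem for general Gushel--Mukai threefolds \cite{Log12,DIM12}. We rely throughout on the classification of Fano threefolds and of their infinite automorphism groups \cite{MM81,CPS19}.

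The other main question raised in \cite{Zha24} is the K-stability of Thaddeus' moduli spaces in genus at least three. We do not settle it here. For the moduli spaces of rank two bundles of fixed odd determinant, K-stability was recently proved by Cheltsov and Ross \cite{CR26}.

\subsection*{Outline of the paper}

Section~\ref{prelim} collects general facts on families of Fano threefolds. The examples are constructed in \S\ref{examples}. We prove isotriviality by means of periods in \S\ref{periods}, by invariant theory in \S\ref{affine}, and for Gushel--Mukai threefolds in \S\ref{GM}. In \S\ref{proofs} we compute CM degrees and finish the proofs. We state two open problems in \S\ref{further}.

\section{Preliminaries}\label{prelim}

We work over $\bC$. Projective spaces and Grassmannians parametrize subspaces. We write $Q\subset\bP^4$ for a smooth quadric, $V_d$ for a smooth del Pezzo threefold of degree $d$, and $W\subset\bP^2\times\bP^2$ for the flag threefold. In particular, $V_7$ is the blow-up of $\bP^3$ at a point. The space of binary forms of degree $d$ is denoted by $S^d$.

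Throughout, $f\colon\sX\to\bP^1$ is a smooth projective morphism whose fibers $X_t$ are Fano threefolds.

\subsection{Families of Fano threefolds}

\begin{lemma}\label{contr}
Every contraction of a fiber of $f$ extends to a contraction $\sX\to\sY$ over $\bP^1$, compatibly with base change. If it is the blow-up of a smooth connected curve on one fiber, then $\sY\to\bP^1$ is smooth, and $\sX$ is the blow-up of $\sY$ along a smooth family of curves $\sC\to\bP^1$.
\end{lemma}

\begin{proof}
Since $\bP^1$ is simply connected and has trivial Brauer group, we have $\Pic(\sX)/\Pic(\bP^1)\simeq\Pic(X_t)$ for all $t$. These isomorphisms identify the nef cones \cite{Wis09}. Nef line bundles on $X_t$ are semiample and have no higher cohomology, which gives the first assertion.

For the second, let $H$ be a supporting nef class and $E$ the class of the exceptional divisor. The class $E$ is effective on every fiber, and $H^3>0$, $H^2\cdot E=0$ and $H\cdot E\cdot K_{X_t}\ne0$. So on every fiber the contraction maps a divisor onto a curve. By Mori's classification of extremal contractions, it is the blow-up of a smooth curve in a smooth threefold. By \cite{And85}, $\sX\to\sY$ is the blow-up of a smooth surface $\sC$. Its exceptional divisor is smooth over $\bP^1$ and is a $\bP^1$-bundle over $\sC$. Hence $\sC$ is smooth over $\bP^1$.
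\end{proof}

We shall quote descriptions of Fano threefolds as blow-ups, double covers, or divisors in products of projective spaces from \cite{MM81,ACC23}. They hold for all smooth members and are induced by nef classes, so Lemma~\ref{contr} provides them for $\sX$ over the whole of $\bP^1$. For a double cover, the branch surfaces form a smooth family, since they are fixed components of a fiberwise involution.

Two deformation families have two descriptions. The members of \No1.2 are (a) quartic threefolds and (b) double covers of $Q$. The members of \No2.6 are (a) divisors of bidegree $(2,2)$ in $\bP^2\times\bP^2$ and (b) double covers of $W$. Type (a) is an open condition. So either a general fiber of $f$ has type (a), or all fibers have type (b).

\begin{lemma}\label{product}
Let $\mathscr Z\to\bP^1$ be a smooth projective family of curves of positive genus, of K3 surfaces, or of surfaces with ample canonical class. Then $\mathscr Z\simeq Z\times\bP^1$, and a line bundle on $\mathscr Z$ has the same restriction to all fibers.
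\end{lemma}

\begin{proof}
In the first two cases the period map takes values in a bounded domain, so it is constant, and the Torelli theorem applies. For the third case see \cite{Mig95,Kov96}. Thus $\mathscr Z$ is a fiber bundle. A relative polarization reduces its structure group to a finite group, so the bundle is trivial. Finally, the components of the Picard scheme of $Z$ contain no rational curves.
\end{proof}

\subsection{Automorphism groups}

We use the following parts of the classification.

\begin{theorem}[cf. \cite{CPS19,ACC23}]\label{CPS}\leavevmode
\begin{enumerate}
\item Each of the $44$ families \No1.15--1.17, 2.26, 2.27, 2.29--2.36, 3.15--3.31, 4.3--4.12, 5.1--5.3 and 6.1 has finitely many smooth members up to isomorphism.
\item All smooth members of \No1.1--1.9, 1.11--1.14, 2.1--2.19, 2.23, 3.1--3.4, 3.7 and 4.1 have finite automorphism groups.
\item Each of \No2.20, 3.5 and 3.8 has exactly one smooth member with infinite automorphism group. The identity component of this group is $\bG_m$.
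\end{enumerate}
\end{theorem}

For a smooth Fano threefold $X$ we have $H^i(T_X)=0$ for $i\ge2$, so its deformations are unobstructed. Riemann--Roch gives
\begin{equation}\label{RR}
h^0(T_X)-h^1(T_X)=\tfrac12(-K_X)^3-18+\rho(X)-h^{1,2}(X).
\end{equation}

\begin{lemma}\label{trivial}
If $f$ is isotrivial and all its fibers have finite automorphism groups, then $f$ is trivial.
\end{lemma}

\begin{proof}
The sheaf $R^1f_*T_{\sX/\bP^1}$ is locally free. The Kodaira--Spencer map vanishes generically, hence everywhere. So local vector fields on $\bP^1$ lift uniquely to $\sX$, and the resulting connection trivializes $f$.
\end{proof}

\subsection{K-stability and the CM line bundle}

We refer to \cite{ACC23} for the definition of K-stability. K-stable Fano varieties have finite automorphism groups \cite{BX19}. K-stability is equivalent to uniform K-stability \cite{LXZ22}, and both it and K-semistability are open in families \cite{BLX22}.

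Every smooth family of Fano manifolds has a CM line bundle on its base, compatible with base change. For our family $f$, its degree is a positive multiple of $-(-K_{\sX/\bP^1})^4$.

\begin{theorem}[{\cite[Theorem 1.2]{CP21}}]\label{CP}
If $f$ is not isotrivial and its general fiber is K-stable, then its CM line bundle has positive degree.
\end{theorem}

\section{Non-isotrivial families}\label{examples}

\subsection{Attracting deformations}

The first construction works in any dimension.

\begin{prop}\label{attract}
Let $X_0$ be a Fano manifold with a $\bG_m$-action, and let $r$ be the dimension of the part of $H^1(T_{X_0})$ of positive weight. If $r>\dim\Aut(X_0)$, then there is a non-isotrivial smooth family of Fano manifolds over $\bP^1$, each fiber of which degenerates isotrivially to $X_0$.
\end{prop}

\begin{proof}
Embed $X_0$ equivariantly in $\bP^N$ by $|-mK_{X_0}|$. Let $\sH$ be the open subset of the Hilbert scheme consisting of Fano manifolds embedded in this way, and put $G=\PGL(N+1)$. Then $\sH$ is smooth, and there is a $\bG_m$-equivariant exact sequence
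\[
0\longrightarrow H^0(T_{X_0})\longrightarrow\mathfrak g\longrightarrow T_{[X_0]}\sH\longrightarrow H^1(T_{X_0})\longrightarrow0 .
\]
By \cite{BB73}, the points of $\sH$ with limit $[X_0]$ form a subvariety which is equivariantly isomorphic to the positive part of $T_{[X_0]}\sH$. Choose in it an invariant linear subspace $A\simeq\bA^r$ whose tangent space at the origin injects into $H^1(T_{X_0})$. Let $a_1,\dots,a_r>0$ be its weights. The surjective morphism
\[
\bA^r\longrightarrow A,\qquad (s_1,\dots,s_r)\longmapsto(s_1^{a_1},\dots,s_r^{a_r})
\]
is equivariant for the scalar action on the source. This action is free off the origin. So the pull-back of the universal family descends to a smooth family of Fano manifolds over $\bP^{r-1}$.

The map $\mathfrak g\oplus T_aA\to T_a\sH$ has rank $\dim G-\dim\Aut(X_0)+r>\dim G$ at the origin. Its rank therefore exceeds $\dim G$ at a general point $a\in A$. Hence no dense open subset of $A$ lies in a single $G$-orbit. The family over $\bP^{r-1}$ is thus not isotrivial, and neither is its restriction to a general line.
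\end{proof}

\begin{corollary}\label{four}
Each of \No1.10, 2.20, 3.5 and 3.8 contains a non-isotrivial smooth family over $\bP^1$. In \No1.10 it can be chosen with K-semistable fibers.
\end{corollary}

\begin{proof}
For \No1.10, let $X_0$ be the Mukai--Umemura threefold. Then $\Aut(X_0)=\PGL(2)$, $H^1(T_{X_0})\simeq S^8$, and $X_0$ is K\"ahler--Einstein \cite{Don08}. For a maximal torus we get $r=4>3$, so Proposition~\ref{attract} applies. The fibers are K-semistable by openness.

In the other cases, let $X_0$ be the member in Theorem~\ref{CPS}(3). The anticanonical degrees are $26$, $20$ and $24$, and $h^{1,2}=0$. By \eqref{RR}, $h^1(T_{X_0})$ equals $4$, $6$ and $4$ respectively.

The weight zero does not occur in $H^1(T_{X_0})$. Otherwise the smooth scheme $\sH^{\bG_m}$ would contain a smooth curve through $[X_0]$ which is not tangent to the orbit $G\cdot[X_0]$. But every point of this curve has an infinite automorphism group, and so lies in that orbit. After inverting the action if necessary, we thus have $r\ge2>\dim\Aut(X_0)$.
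\end{proof}

\begin{example}
The members of \No3.8 are the blow-ups of $\bP^1\times\bP^2$ along the graphs of maps of degree four from a smooth conic to $\bP^1$. Consider the curves
\[
[z:w]\longmapsto\big([\,w^4:z^4+s^2z^2w^2+t^3zw^3\,],\ [\,w^2:zw:z^2\,]\big).
\]
They are compatible with the simultaneous scaling of $s$, $t$ and $z$, so the blow-ups form a smooth family over the line with coordinates $[s:t]$. The critical points of the quartic map are $\infty$ and the roots of $4z^3+2s^2z+t^3$. Their cross-ratio varies, so the family is not isotrivial.
\end{example}

\subsection{Elliptic quartics on a quadric}

The members of \No2.23 are the blow-ups of $Q$ along a smooth curve cut out by a hyperplane and a quadric. The hyperplane is allowed to be tangent to $Q$, and this is what makes the next construction possible.

\begin{prop}\label{223}
The family \No2.23 contains a non-isotrivial smooth family over $\bP^1$.
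\end{prop}

\begin{proof}
Let $Q$ be the smooth quadric defined by $F=y_0^2+2y_0y_2+2y_2y_4-y_1^2-y_3^2$. For every $[s:t]\in\bP^1$, the formula
\[
\iota_{s,t}(x)=[\,sx_0:sx_1+tx_0:sx_2+tx_1:sx_3+tx_2:tx_3\,]
\]
defines a linear embedding $\bP^3\to\bP^4$. The terms in $st$ cancel in $\iota_{s,t}^*F$, and we get
\[
\iota_{s,t}^*F=s^2q+t^2q',\qquad q=x_0^2+2x_0x_2-x_1^2-x_3^2,\qquad q'=2x_1x_3-x_0^2-x_2^2 .
\]
The form $\det(\lambda q+\mu q')=(\mu^2-\lambda\mu-\lambda^2)(\lambda^2-\mu^2)$ has four distinct roots. Hence $\Gamma=\{q=q'=0\}$ is a smooth elliptic quartic, and $\iota$ embeds $\Gamma\times\bP^1$ in $Q\times\bP^1$. The blow-up along this surface is a smooth family in \No2.23.

A fiber determines the pair $(Q,\iota_{s,t}(\Gamma))$, and hence the curve $\Gamma\subset\bP^3$ together with the quadric surface $\{s^2q+t^2q'=0\}$, up to projective equivalence. Only finitely many automorphisms of $\bP^3$ preserve $\Gamma$. So every fiber is isomorphic to only finitely many others.
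\end{proof}

\section{Isotriviality via periods}\label{periods}

\subsection{Complete intersections and double covers}

\begin{lemma}\label{verra}
Every smooth divisor $X$ of bidegree $(2,2)$ in $P=\bP^2\times\bP^2$ satisfies the infinitesimal Torelli theorem.
\end{lemma}

\begin{proof}
We follow the method of \cite{Fle86}. Write $\cO(1)=\cO(1,1)$, so that $K_X=\cO_X(-1)$ and $\Omega_X^2=T_X(-1)$. By Serre duality, it suffices to show that the product
\[
H^1(T_X(-1))\otimes H^1(T_X(-1))\longrightarrow H^2(\wedge^2T_X(-2))
\]
is surjective. Let $\kappa\in H^1(T_X(-2))$ be the class of the normal sequence. The image contains $ab\kappa^2$ for all $a,b\in H^0(\cO_X(1))$, and the products $ab$ span $H^0(\cO_X(2))$. So it is enough to show that the connecting maps
\[
H^0(\cO_X(2))\xrightarrow{\ \kappa\ }H^1(T_X)\xrightarrow{\ \kappa\ }H^2(\wedge^2T_X(-2))
\]
are surjective. Their cokernels embed in $H^1(T_P|_X)$ and $H^2(\wedge^2T_P(-2)|_X)$. On $\bP^2$, the bundles $\cO(-1)$, $\cO(-2)$, $T(-2)$ and $T(-4)$ have no cohomology. By the K\"unneth formula, neither do $T_P(-2)$, $\wedge^2T_P(-2)$ and $\wedge^2T_P(-4)$. Since also $H^1(T_P)=0$, both groups vanish.
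\end{proof}

\begin{prop}\label{P1}
In the families \No1.1--1.4, 1.11--1.14, 2.6, 2.8 and 3.1, the morphism $f$ is isotrivial.
\end{prop}

\begin{proof}
The intermediate Jacobians define a map from $\bP^1$ to a Siegel space, which is constant. The infinitesimal Torelli theorem holds for the complete intersections \No1.2(a), 1.3, 1.4, 1.13 and 1.14 by \cite{Fle86}, and for \No2.6(a) by Lemma~\ref{verra}. In these cases the Kodaira--Spencer map of $f$ therefore vanishes generically.

In the other cases the fibers are double covers, with base $Y$ and smooth branch surface $B$ as follows. In \No1.11 the cover is also branched at the vertex.
\[
\begin{array}{c|ccccccc}
\No&1.1&1.2(\mathrm b)&1.11&1.12&2.6(\mathrm b)&2.8&3.1\\\hline
Y&\bP^3&Q&\bP(1,1,1,2)&\bP^3&W&V_7&(\bP^1)^3\\
B&\cO(6)&\cO(4)&\cO(6)&-K_Y&-K_Y&-K_Y&-K_Y
\end{array}
\]
The first three surfaces have ample canonical class and the others are K3 surfaces. By Lemma~\ref{product}, $B$ and the line bundles which it inherits are independent of $t$.

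In \No1.11, the canonical ring of $B$ gives back its equation. Otherwise, the complete linear series of these line bundles give back the map from $B$ to $\bP^3$, $\bP^4$, $\bP^2\times\bP^2$ or $(\bP^1)^3$. In \No1.2(b) and 2.6(b), $Y$ is the only divisor of its degree containing $B$. In \No2.8, the center of $V_7\to\bP^3$ is one of the finitely many singular points of the image of $B$. So the fibers of $f$ fall into finitely many isomorphism classes.
\end{proof}

\subsection{Blow-ups of irrational curves}

\begin{prop}\label{P2}
In the families \No2.4, 2.7, 2.9, 2.12, 2.13, 2.15, 2.17, 2.19, 2.25, 2.28, 3.6, 3.9, 3.11, 3.14 and 4.2, the morphism $f$ is isotrivial.
\end{prop}

\begin{proof}
Each fiber is a blow-up whose center contains a smooth curve $\Gamma$ of genus $g>0$. By Lemmas~\ref{contr} and~\ref{product}, $\Gamma$ and the line bundles which it inherits are independent of $t$. Let $d$ be its degree.

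In \No2.4, 2.9, 2.12, 2.15, 2.19, 2.25 and 2.28, we blow up $\bP^3$ along $\Gamma$, and $(d,g)$ equals $(9,10)$, $(7,5)$, $(6,3)$, $(6,4)$, $(5,2)$, $(4,1)$ and $(3,1)$ respectively. These curves are linearly normal, either as complete intersections or by Riemann--Roch. So $(\Gamma,\cO_\Gamma(1))$ determines the fiber.

In \No3.14 we blow up a plane cubic and a point off its plane, and the cubic determines the fiber. In \No3.11 we blow up $V_7$ along the strict transform of an elliptic quartic through the center $p$ of $V_7\to\bP^3$. The line bundles $\cO_\Gamma(1)$ and $\cO_\Gamma(p)$ determine the fiber.

In \No3.9 and 4.2, we blow up the cone over $(\bP^2,\cO(2))$, respectively $(\bP^1\times\bP^1,\cO(1,1))$, at its vertex and along a curve $\Gamma$ in a hyperplane section missing the vertex. Here $\Gamma$ is a plane quartic, respectively a curve of bidegree $(2,2)$. All such hyperplane sections are conjugate, so $\Gamma$ and its line bundles again determine the fiber.

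In \No3.6 we blow up $\bP^3$ along an elliptic quartic $\Gamma$ and a line disjoint from it. Linear normality trivializes the ambient $\bP^3$-bundle in such a way that $\Gamma$ is constant. The lines disjoint from $\Gamma$ form the complement of a hypersurface in $\Gr(2,4)$. This is affine, so the line is constant.

In \No2.7, 2.13 and 2.17 we blow up $Q$ along $\Gamma$, and $(d,g)$ equals $(8,5)$, $(6,2)$ and $(5,1)$. These curves span $\bP^4$ and are linearly normal. So the ambient $\bP^4$-bundle is trivial and $\Gamma$ is constant in it. The smooth quadrics form an affine variety, so $Q$ is constant too.
\end{proof}

\section{Isotriviality via invariant theory}\label{affine}

\subsection{Affine parameter spaces}

Let a reductive group $G$ act on an affine variety $U$. Regular functions on $\bP^1$ are constant, so
\begin{equation}\label{star}
\text{every morphism $\bP^1\to[U/G]$ lies over a single point of $U\git G$.}
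\end{equation}
If all stabilizers are finite, then all orbits are closed, and each fiber of $U\to U\git G$ is one orbit. In that case a description of the individual threefolds is already enough.

\begin{lemma}\label{descent}
Consider a deformation family of Fano threefolds with finite automorphism groups. Let $U$ be a smooth irreducible affine variety carrying a smooth family in which all of its members occur. Suppose that a reductive group $G$ acts on $U$ with finite stabilizers, and that two fibers are isomorphic if and only if they lie over the same orbit. Then $f$ is isotrivial whenever its fibers belong to this deformation family.
\end{lemma}

\begin{proof}
The moduli stack $\sM$ of these threefolds is a smooth connected Deligne--Mumford stack. The morphism $U\to\sM$ is surjective and all its fibers have dimension $\dim G$, so it is flat. Hence $T=\bP^1\times_{\sM}U$ is flat and surjective over $\bP^1$. An invariant function on $U$ pulls back to a function on $T$ which is constant on the fibers over $\bP^1$. It therefore comes from a rational function on $\bP^1$. This function has no poles, because every point of $\bP^1$ is in the image of a component of $T$ dominating $\bP^1$. So it is constant, and $T$ maps into a single orbit.
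\end{proof}

\begin{lemma}\label{disc}
Let $L$ be a very ample line bundle on a smooth projective variety $Y$, let $1\le k<\dim Y$, and let $Z$ be the intersection of $k-1$ general members of $|L|$. Suppose that $-K_Z\cdot\ell\le\frac12(\dim Z+2)$ for all lines $\ell\subset Z$. Then the open subset $U\subset\Gr(k,H^0(L))$ of transverse linear sections is affine.
\end{lemma}

\begin{proof}
The complement of $U$ is irreducible, being the image of a bundle of Schubert varieties over $Y$. If $Z$ had dual defect $\delta>0$, it would contain lines with $-K_Z\cdot\ell=\frac12(\dim Z+\delta+2)$ by \cite{Ein86}. So the dual variety of $Z$ is a hypersurface. It follows that the complement of $U$ is a divisor in the Grassmannian, and it is then ample.
\end{proof}

\begin{prop}\label{P3}
In the families \No1.6--1.9, 2.2, 2.14, 2.18, 3.2, 3.3, 3.7 and 4.1, the morphism $f$ is isotrivial.
\end{prop}

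\begin{proof}
All stabilizers below are finite by Theorem~\ref{CPS}(2).

\emph{Linear sections of a fixed variety.} The members of \No2.2 and 2.18 are the double covers of $\bP^1\times\bP^2$ branched in bidegree $(2,4)$ and $(2,2)$. Those of \No3.3 and 4.1 are the divisors of degree $(1,1,2)$ in $\bP^1\times\bP^1\times\bP^2$ and of degree $(1,1,1,1)$ in $(\bP^1)^4$. Those of \No2.14 and 3.7 are the blow-ups of $V_5$ and $W$ along linear sections of codimension two. In each case Lemma~\ref{disc} applies and $G=\Aut(Y,L)$ is reductive. By Lemma~\ref{contr}, $f$ comes from a morphism $\bP^1\to[U/G]$, and we conclude by \eqref{star}.

The members of \No1.6--1.9 are the transverse linear sections of the four homogeneous Mukai varieties $Y$ of genus $7,\dots,10$ \cite{Muk89,BKM25}. Two of them are isomorphic exactly when they are conjugate under $\Aut(Y)$ \cite{Muk88}. Here $Z$ is a fourfold of index two, so Lemmas~\ref{disc} and~\ref{descent} apply.

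\emph{The family \No3.2.} A member $X$ lies in a $\bP^2$-bundle over $\bP^1_s\times\bP^1_t$ with fiber coordinates $x,y_1,y_2$. Put $u_i=xs_i$. Its equation \cite{MM81} is
\[
F=q(t;y)+y_1b_1(t;u)+y_2b_2(t;u)+c(t;u),
\]
where $q$, $b_i$ and $c$ have bidegrees $(1,2)$, $(2,1)$ and $(3,2)$, and $q$ is irreducible. The same equation defines a quadric surface bundle $X'$ in the $\bP^3$-bundle $P\to\bP^1_t$ with fiber coordinates $u,y$. The threefold $X$ is the blow-up of $X'$ along the smooth curve $R=\{u=0,\ q=0\}$. By diagonalizing $q$ and completing squares, we reach the normal form
\[
F=t_0y_1^2+t_1y_2^2+t_1^2y_1\ell_1(u)+t_0^2y_2\ell_2(u)+c(t;u),
\]
with $\ell_1,\ell_2$ linear. The variety $X'$ is smooth along $R$. So $X$ is smooth if and only if $X'$ is, that is, if and only if the binary octic $\det F$ has distinct roots. This defines an affine open subset $U$ of the space $\bA^{16}$ of normal forms.

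Let $M$, $F_s$ and $F_t$ be the classes of $y_i$, $s_i$ and $t_i$. The nef cone of $X$ is spanned by $F_s$, $F_t$ and $2M-F_t$, and its interior contains $-K_X=M+F_s$. The first two classes define del Pezzo fibrations of degrees $6$ and $3$, and the third is big. Any isomorphism between two members therefore preserves $M$ and $F_t$, and is induced by an automorphism of $P$ preserving $R$. If it relates two normal forms, it involves no substitution $y_i\mapsto y_i+h_i(t;u)$, as this would create a term $t_0y_1h_1$ or $t_1y_2h_2$. So it acts monomially on $t$ and $y$, and linearly on $u$. The automorphisms of this kind which preserve $R$ form a reductive group acting on $U$, and Lemma~\ref{descent} applies.
\end{proof}

\subsection{Families with infinite stabilizers}

\begin{prop}\label{P4}
In the families \No2.21, 2.22, 2.24, 3.10, 3.12, 3.13 and 4.13, the morphism $f$ is isotrivial.
\end{prop}

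\begin{proof}
In each case Lemma~\ref{contr} gives a morphism $\bP^1\to[U/G]$ with $U$ affine, such that the orbit determines the fiber of $f$. By \eqref{star}, it suffices to check that the fibers of $U\to U\git G$ consist of finitely many orbits.

If a representation $V$ has this finiteness property and $\Delta$ is a non-constant homogeneous invariant, then $\bP(V)\setminus\{\Delta=0\}$ has it too, being a finite quotient of $\{\Delta=1\}$. The property is classical for the $\SL(2)$-modules $S^2$ and $S^4$, and it is unaffected by a trivial summand. It also holds for the $\SL(3)\times\SL(3)$-module $\bC^3\otimes\Sym^2\bC^3$, which is a $\theta$-representation \cite{Vin76}.

In \No2.21 we blow up $Q$ along a rational normal quartic. The quadrics through this curve form the module $S^0\oplus S^4$, and $\Delta$ is the determinant.

In \No2.22 we blow up $\bP^3$ along a smooth rational quartic. This curve is the projection of the rational normal quartic from a point of $\bP(S^4)$, and $\Delta$ is the equation of the secant variety.

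In \No2.24 the fiber is a divisor of bidegree $(1,2)$ in $\bP^2\times\bP^2$. We take $V=\bC^3\otimes\Sym^2\bC^3$, and Lemma~\ref{disc} provides $\Delta$.

In \No3.12 we blow up $\bP^3$ along a twisted cubic and a disjoint line. In \No4.13 we blow up $(\bP^1)^3$ along a curve of degree $(1,1,3)$. In both cases the datum is a base-point-free pencil of binary cubics. This is a point of $\Gr(2,S^3)\subset\bP(\wedge^2S^3)=\bP(S^0\oplus S^4)$, and $\Delta$ is an invariant lift of the resultant.

In \No3.13 we blow up $W$ along a curve which both projections map isomorphically onto a conic. The equation of $W$ lies in the kernel $S^0\oplus S^2$ of the multiplication $S^2\otimes S^2\to S^4$, and $\Delta$ is its determinant.

In \No3.10 we blow up $Q$ along two disjoint smooth conics. Their planes meet in a single point $[e]\notin Q$. So they correspond to $\bC e\oplus P_1$ and $\bC e\oplus P_2$, where $P_1$ and $P_2$ are non-degenerate two-dimensional spaces with $e^\perp=P_1\oplus P_2$. The configuration is determined by the pairing between $P_1$ and $P_2$. We may thus take $U=\bC^2\otimes\bC^2$ and $G=\mathrm O(2)\times\mathrm O(2)$. The identity component of $G$ acts with weights $\pm\chi_1,\pm\chi_2$, where $\chi_1,\chi_2$ are independent, and the finiteness is clear.
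\end{proof}

\subsection{Blow-ups of a constant variety}

\begin{prop}\label{P5}
In the families \No2.1, 2.3, 2.5, 2.10, 2.11, 2.16, 3.4, 7.1, 8.1, 9.1 and 10.1, the morphism $f$ is isotrivial.
\end{prop}

\begin{proof}
In the first seven cases, $\sX$ is the blow-up of a family $\sY$ in \No1.11--1.14 or 2.18 along a family of curves $\sC$. By Propositions~\ref{P1} and~\ref{P3} and Lemma~\ref{trivial}, we have $\sY\simeq Y\times\bP^1$. We show that the curve does not move in $Y$.

In \No2.1, 2.3, 2.5 and 2.10 we have $-K_Y=2H$, and the curve is the elliptic base locus of a pencil in $|H|$. The pencils form a rank two subbundle $\cS\subset H^0(H)\otimes\cO_{\bP^1}$. By adjunction, $\omega_{\sC/\bP^1}$ is the pull-back of $\det\cS^\vee$. It is trivial by Lemma~\ref{product}, so $\cS$ is constant.

In \No2.11 the curve is a line on a smooth cubic threefold. The surface of lines has globally generated cotangent bundle \cite{CG72}, so it contains no rational curves.

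In \No2.16 the curve is a smooth conic on $V_4\subset\bP^5$. Since $V_4$ contains no plane, the plane of the conic lies in exactly one quadric of the pencil defining $V_4$. The connected families of planes on these quadrics are parametrized by a curve of genus two \cite{Rei72}, so this quadric is constant. Let $\cS\subset\cO_{\bP^1}^{\oplus6}$ be the rank three bundle of the planes. Any other quadric of the pencil restricts to a non-degenerate form on $\cS$. Hence $\deg\cS=0$, and $\cS$ is constant.

In \No3.4 the curve is a smooth fiber of a conic bundle $Y\to\bP^2$ with quartic discriminant. Such fibers are parametrized by an affine surface.

In the last four cases the fiber is $\bP^1\times S_t$, where the $S_t$ form a smooth family of del Pezzo surfaces of degree at most four. There is no monodromy on their exceptional curves. So this family is the blow-up of a $\bP^2$-bundle along disjoint sections, no three of which are ever collinear. Four of the sections trivialize the bundle. The others avoid a fixed line, so they are constant.
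\end{proof}

\section{Gushel--Mukai threefolds}\label{GM}

The members of \No1.5 are the Gushel--Mukai threefolds. They have $22$ moduli. The \emph{special} ones, which are double covers of $V_5$, have $19$ moduli, and the others are called \emph{ordinary}.

\subsection{Lagrangian data}

Let $V$ be a six-dimensional vector space, so that $\wedge^3V$ is symplectic. On $\bP(V)$, let $\cQ$ be the universal quotient bundle. Let $\mathcal F=\wedge^2\cQ\otimes\cO(-1)$ be the Lagrangian subbundle of $\wedge^3V\otimes\cO$ with fibers $v\wedge\wedge^2V$. For a Lagrangian subspace $B\subset\wedge^3V$ without decomposable vectors, put
\[
Y^k=\{[v]\in\bP(V)\mid\dim(B\cap\mathcal F_v)=k\}.
\]
Let $\cK=B\cap\mathcal F$, which is a rank two bundle on $Y^2$, and put $\epsilon=\det\cK^\vee\otimes\cO(-3)$. Since $\det\mathcal F=\cO(-6)$, the exact sequence
\begin{equation}\label{KB}
0\longrightarrow\cK\longrightarrow B\otimes\cO\longrightarrow\mathcal F^\vee\longrightarrow\cK^\vee\longrightarrow0
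\end{equation}
trivializes $\epsilon^{\otimes2}$. In the notation of the following references, $V=V_6^\vee$ and $B=A^\perp$.

\begin{theorem}[O'Grady, Debarre--Kuznetsov]\label{DK}\leavevmode
\begin{enumerate}
\item The Lagrangians without decomposable vectors form an affine variety, on which $\PGL(V)$ acts with finite stabilizers \cite{OG16}.
\item Smooth Gushel--Mukai threefolds are in bijection with the $\PGL(V)$-orbits of pairs $(B,[v])$, where $[v]\in Y^2\cup Y^3$. The threefold is special exactly when $[v]\in Y^3$. The passage from threefolds to pairs is a morphism of stacks \cite{DK18,DK20b}.
\item The set $Y^3$ is finite, and $Y^2\cup Y^3$ is a normal projective surface, smooth along $Y^2$. The \'etale double cover of $Y^2$ defined by $\epsilon$ extends to a finite cover $\widetilde Y\to Y^2\cup Y^3$, and $\widetilde Y$ has ordinary double points over $Y^3$ \cite[Theorem 5.2]{DK20a}.
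\end{enumerate}
\end{theorem}

\subsection{Rational curves on double EPW surfaces}

\begin{lemma}\label{tangent}
We have $\Omega_{Y^2}\simeq\cK^\vee\otimes\epsilon$. Consequently, $\widetilde Y$ contains no rational curves.
\end{lemma}

\begin{proof}
Put $\mathcal L=\cK(1)\subset\wedge^2\cQ$. Since $B$ has no decomposable vectors, every fiber of $\mathcal L$ is a pencil of bivectors of constant rank four in a five-dimensional space. By Kronecker's normal form, it is spanned by
\[
e_1\wedge f_1+e_2\wedge f_2\qquad\text{and}\qquad e_1\wedge f_2+e_2\wedge f_3
\]
for a suitable basis. So the wedge product $\Sym^2\mathcal L\to\wedge^4\cQ=\cQ^\vee(1)$ is injective on fibers, and the annihilator $\mathcal P\subset\cQ$ of its image has fiber $\langle e_1,e_2\rangle$. In particular, $\cQ/\mathcal P\simeq\Sym^2\mathcal L^\vee\otimes\cO(1)$.

Let $v_z\wedge\alpha_z\in B$ be a section of $\cK$ along an arc in $Y^2$, and let $v_0\wedge\beta\in B$. As $B$ is Lagrangian, $v_z\wedge\alpha_z\wedge v_0\wedge\beta=0$. Differentiating at $z=0$ gives $\dot v_0\wedge\alpha_0\wedge v_0\wedge\beta=0$. Hence $T_{Y^2}\subset\mathcal P(1)$, and equality holds because both have rank two.

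The normal form also shows that $\mathcal L\subset\mathcal P\wedge\cQ$. The induced map $\mathcal L\to\mathcal P\otimes\cQ/\mathcal P$ gives a map
\[
\mathcal P^\vee\longrightarrow\mathcal L^\vee\otimes\cQ/\mathcal P\simeq\mathcal L^\vee\otimes\Sym^2\mathcal L^\vee\otimes\cO(1),
\]
which is injective on fibers. Its composition with the multiplication to $\Sym^3\mathcal L^\vee\otimes\cO(1)$ vanishes, because the covector $\alpha\wedge\alpha$ lies in the kernel of $\alpha$. The kernel of this multiplication is the rank two bundle $\mathcal L^\vee\otimes\det\mathcal L^\vee\otimes\cO(1)$. Therefore
\[
\Omega_{Y^2}=\mathcal P^\vee(-1)\simeq\mathcal L^\vee\otimes\det\mathcal L^\vee=\cK^\vee\otimes\epsilon .
\]

On the smooth locus of $\widetilde Y$, the bundle $\epsilon$ becomes trivial, so the cotangent bundle is a quotient of $B^\vee\otimes\cO$. Holomorphic $1$-forms extend to the resolution of an ordinary double point. Thus the normalization of any curve in $\widetilde Y$ carries a non-zero holomorphic $1$-form.
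\end{proof}

\begin{prop}\label{P6}
In the family \No1.5, the morphism $f$ is isotrivial.
\end{prop}

\begin{proof}
By \eqref{star} and Theorem~\ref{DK}(1), the Lagrangians of the fibers lie in a single orbit with finite stabilizer. As $\bP^1$ is simply connected, we may take $V$ and $B$ to be constant. We obtain a morphism $\varphi\colon\bP^1\to Y^2\cup Y^3$, and we must show that it is constant. Suppose that it is not. Then $\epsilon$ defines an \'etale double cover of the complement of the finite set $\varphi^{-1}(Y^3)$.

We claim that this cover has no monodromy around a point $t\in\varphi^{-1}(Y^3)$. Let $D$ be a small ball which is the base of the universal deformation of $X_t$, and let $D'\subset D$ be the locus of special threefolds. Over $D$ we have a holomorphic family of pairs $(B,[v])$, and we may trivialize $V$ and $\det B$. Then \eqref{KB} defines an \'etale double cover of $D\setminus D'$. It is trivial, because $D'$ has codimension three. Near $t$, our cover is pulled back from this one, up to changing the trivialization of $\epsilon^{\otimes2}$ by a unit on a disc. Such a unit has a square root, and the claim follows.

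So the cover extends to an \'etale cover of $\bP^1$, and is trivial. Hence $\varphi$ lifts to $\widetilde Y$, which contradicts Lemma~\ref{tangent}.
\end{proof}

\section{CM degrees and proofs of the main theorems}\label{proofs}

\begin{prop}\label{CM}
In the families \No1.10, 2.20, 3.5 and 3.8, the CM line bundle of $f$ has degree zero.
\end{prop}

\begin{proof}
We show that $f$ is pulled back from a family over a stack $[U/G]$, where $G$ is connected and semisimple, and $U$ is an open subset of a Grassmannian whose complement contains a divisor. This suffices. Indeed, $\Pic(U)$ is then finite, and $\Pic^G(U)\to\Pic(U)$ is injective because $G$ has no non-trivial characters. So the CM line bundle is torsion.

In \No3.8 and 3.5 we blow up $\bP^1\times\bP^2$ along the graph of a map from a smooth conic to $\bP^1$, of degree $d=4$ and $d=5$ respectively. We take $G=\PGL(2)$, and let $U\subset\Gr(2,S^d)$ be the complement of the resultant divisor.

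In \No2.20 we blow up $V_5$ along a twisted cubic. We take $G=\Aut(V_5)=\PGL(2)$. The Hilbert scheme of twisted cubics on $V_5$ is isomorphic to $\Gr(2,5)$ \cite{San14}, which has dimension six. The conics on $V_5$ depend on four parameters, and each meets a one-parameter family of lines. So the reducible cubics form a divisor.

A member of \No1.10 is the variety of three-dimensional subspaces of $\bC^7$ which are isotropic for a net of skew forms, and its nine local equations in $\Gr(3,7)$ are transverse \cite{Muk89}. This description holds in families \cite{Kuz22}. We take $G=\PGL(7)$, and let $U\subset\Gr(3,21)$ be the set of nets with this transversality property. The forms of rank at most four have codimension three in $\bP^{20}$, so the nets containing one form a divisor. We claim that this divisor misses $U$.

Let $\omega,\omega',\omega''$ span a net with $\dim\ker\omega\ge3$. Then $\ker\omega$ contains a plane $\langle u_1,u_2\rangle$ which is isotropic for $\omega'$ and $\omega''$. The common orthogonal of this plane has dimension at least three. So the plane lies in a three-dimensional subspace which is isotropic for the whole net. At this point of $\Gr(3,7)$, the equation $\omega(u_1,u_2)=0$ has zero differential. This proves the claim.
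\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Corollary~\ref{four} and Proposition~\ref{223} give the examples. In the $44$ families of Theorem~\ref{CPS}(1) there is nothing to prove. The other $56$ families are covered as follows.
\begin{center}
\begin{tabular}{c|p{0.72\textwidth}}
Proposition&Families\\\hline
\ref{P1}&1.1--1.4, 1.11--1.14, 2.6, 2.8, 3.1\\
\ref{P2}&2.4, 2.7, 2.9, 2.12, 2.13, 2.15, 2.17, 2.19, 2.25, 2.28, 3.6, 3.9, 3.11, 3.14, 4.2\\
\ref{P3}&1.6--1.9, 2.2, 2.14, 2.18, 3.2, 3.3, 3.7, 4.1\\
\ref{P4}&2.21, 2.22, 2.24, 3.10, 3.12, 3.13, 4.13\\
\ref{P5}&2.1, 2.3, 2.5, 2.10, 2.11, 2.16, 3.4, 7.1, 8.1, 9.1, 10.1\\
\ref{P6}&1.5
\end{tabular}
\end{center}
This accounts for all $105$ families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $f$ is not isotrivial and has a K-stable fiber. Then its general fiber is K-stable. Every member of \No2.23 is K-unstable \cite{Fuj16,ACC23}. So by Theorem~\ref{main1}, the fibers lie in \No1.10, 2.20, 3.5 or 3.8. Now Proposition~\ref{CM} contradicts Theorem~\ref{CP}, which proves (1). Part (2) follows from (1) and Lemma~\ref{trivial}. The last assertion is contained in Corollary~\ref{four}.
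\end{proof}

\section{Further discussion}\label{further}

Our arguments use the simple connectedness of $\bP^1$ repeatedly. Over an elliptic curve the answer changes, since \No2.19 already contains non-isotrivial families of K-stable threefolds \cite[Appendix]{Zha24}.

\begin{Prbm}
Determine the deformation families of Fano threefolds which contain a non-isotrivial smooth family over an elliptic curve.
\end{Prbm}

Proposition~\ref{attract} applies in every dimension, but each fiber of the resulting family degenerates isotrivially to a Fano manifold with a $\bG_m$-action. The construction in Proposition~\ref{223} needs no such degeneration.

\begin{Prbm}
For which pairs $(n,d)$ is there a non-isotrivial smooth family over $\bP^1$ of Fano blow-ups of the $n$-dimensional quadric along a complete intersection of type $(1,d)$?
\end{Prbm}

\end{document}
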